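\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{A short proof of optimal mixing for colorings on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sly and Zhang proved that, for large $k$, the Glauber dynamics for $k$-colorings of the $n$-vertex $d$-ary tree mixes in time $O(n\log n)$ in the non-reconstruction regime. They deduced this from a theorem on general spin systems with hard constraints.

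We give a short proof of both results. A single recursion shows that all $L^p$ norms of the posterior bias of the root decay at one exponential rate. Together with an elementary recoloring lemma, this gives the log-Sobolev inequality directly. The proof needs no block or component dynamics and no doubly exponential concentration of the posterior.
\end{abstract}

\section{Introduction}

On a tree with free boundary, the speed of the Glauber dynamics is governed by how much a typical configuration on a distant level reveals about the root. For colorings, an atypical configuration on that level may freeze everything above it, so the usual comparison between block updates and single site updates breaks down. Sly and Zhang~\cite{SZ} got past this obstacle and obtained the following theorem. The purpose of this paper is to prove it more simply.

\begin{thm}\label{thm:coloring}
Let $\beta<1-\log 2$, let $k$ be sufficiently large in terms of $\beta$, and let $d\le k(\log k+\log\log k+\beta)$. Then the Glauber dynamics for proper $k$-colorings of the $d$-ary tree with $n$ vertices has mixing time $O(n\log n)$.
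\end{thm}

Logarithms are natural, and the implied constant depends on $k$ and $d$. The range of $d$ is the one in which Sly~\cite{Sly} proved non-reconstruction. As in~\cite{SZ}, that fact about the static measure is an input. Everything else is proved here from textbook properties of relative entropy.

\subsection{Previous work}

Berger, Kenyon, Mossel and Peres~\cite{BKMP} linked the relaxation time on trees to reconstruction. Martinelli, Sinclair and Weitz~\cite{MSW04,MSW07} derived log-Sobolev inequalities from a concentration property of the posterior law of the root, by way of an entropy mixing condition and a block dynamics. For colorings with $k\ge(1+\epsilon)d/\log d$, Bhatnagar, Vera, Vigoda and Weitz~\cite{BVVW} verified this property and obtained optimal mixing of the block dynamics. Tetali, Vera, Vigoda and Yang~\cite{TVVY} showed that the single site chain slows down polynomially when $k\le(1-\epsilon)d/\log d$.

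The proof in~\cite{SZ} introduces a component dynamics, which resamples a block within a connected component of the single site chain, and adapts the theory of~\cite{MSW04} to it. Starting from the robust reconstruction theorem of Janson and Mossel~\cite{JM}, it iterates a recursion for tail probabilities to get doubly exponential concentration of the posterior. It then transfers this concentration to the posterior given the component. Wang~\cite{Wang} recently carried out the same program for edge colorings.

Our proof rests on two observations. First, it is enough to know that every fixed moment of the posterior bias decays at a rate independent of the moment. This follows from one linearization and is no harder than the case of the second moment. Second, one can resample the top of a block on an explicit good event and do nothing off that event. The error is then a single bounded function with mean zero, so components never have to be analyzed. In addition, working on the infinite tree removes the special cases near the leaves, and for colorings a one-variable inequality replaces the Poisson coupling and the two-phase iteration of~\cite{SZ}.

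Several ingredients are borrowed. The summation over blocks in Section~\ref{sec:mixing} is that of~\cite{MSW04}. Linearizing the posterior below the Kesten--Stigum bound goes back to~\cite{JM}, and is done over several levels in~\cite{SZ}. Section~\ref{sec:connect} condenses the recoloring arguments of~\cite{SZ}, and our stuck vertices extend the bad vertices used there for colorings. Lemma~\ref{lem:connect}(ii) and the $\chi^2$ bound that opens the proof of Lemma~\ref{lem:local} have counterparts in~\cite{Wang}. Inequality~\eqref{eq:W} is a form of the weighted Pinsker inequality of Bolley and Villani~\cite{BV}.

\subsection{General spin systems}

Theorem~\ref{thm:coloring} is a special case of the second main result of~\cite{SZ}, which we also prove in full. A spin system is described by an ergodic reversible kernel $M$ on $[k]=\{1,\dots,k\}$. Let $\lambda$ be the largest modulus of an eigenvalue of $M$ other than $1$. Hard constraints are controlled by the connectivity condition $\mathcal C$ of~\cite{SZ}, which is recalled in Section~\ref{sub:C}.

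\begin{thm}\label{thm:general}
Suppose that on the $d$-ary tree $M$ is non-reconstructible and satisfies $\mathcal C$, and that $d\lambda^2<1$. Then there is a constant $C=C(M,d)$ with the following property. If $T$ is a rooted tree with $n\ge2$ vertices, each having at most $d$ children, and $\mu_T$ is the free boundary Gibbs measure on $T$, then
\begin{equation}\label{eq:LSI}
\Ent_{\mu_T}(f)\le C\sum_{x\in T}\mu_T\Big[\Var\big(\sqrt f\,\big|\,\sigma_{T\setminus\{x\}}\big)\Big]\qquad\text{for all }f\ge0,
\end{equation}
and the Glauber dynamics on $T$ has mixing time $O(n\log n)$.
\end{thm}

The statement in~\cite{SZ} is for complete $d$-ary trees; our argument does not distinguish these from their subtrees. The inequality $d\lambda^2<1$ cannot be relaxed to $d\lambda^2\le1$, because the critical Ising model mixes more slowly~\cite{DLP}.

\section{Preliminaries}

\subsection{Definition of the model}

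Let $\T$ be the infinite tree with root $\rho$ in which each vertex has $d$ children. We write $x^-$ for the parent of $x$ and $\T_x$ for the subtree rooted at $x$. Let $L_{x,l}$ and $B_{x,l}$ be the sets of vertices of $\T_x$ at distance exactly $l$ and less than $l$ from $x$, respectively. When $x=\rho$ we write $L_l$ and $B_l$.

Let $\pi$ be the stationary law of $M$, with smallest entry $\pi_{\min}$. States $a,b$ are \emph{compatible} if $M(a,b)>0$; by reversibility this relation is symmetric. A configuration is \emph{proper} if neighbors carry compatible spins. Under the measure $\mu$ on $[k]^{\T}$, the root has law $\pi$, and spins pass down the edges independently according to $M$. We regard the tree $T$ of Theorem~\ref{thm:general} as a connected subset of $\T$ containing $\rho$. Its free boundary Gibbs measure is the marginal
\[
\mu_T(\sigma)=\pi_{\sigma_\rho}\prod_{x\in T\setminus\{\rho\}}M(\sigma_{x^-},\sigma_x).
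\]
For $M(a,b)=\one\{a\ne b\}/(k-1)$ this is the uniform measure on proper colorings of $T$.

Let $\mathcal A$ be the finite set consisting of $\pi$ and the rows of $M$. For $\alpha\in\mathcal A$, define $\mu^\alpha$ like $\mu$ but with root law $\alpha$. Thus $\mu^\alpha\le\mu/\pi_{\min}$. Put $\alpha_\rho=\pi$, and $\alpha_x=M(\sigma_{x^-},\cdot)$ for $x\neq\rho$. If $\F_x$ is generated by the spins outside $\T_x$, then under $\mu$ the law of $\sigma_{\T_x}$ given $\F_x$ is a copy of $\mu^{\alpha_x}$.

\subsubsection{Glauber dynamics and entropy}

A step of the Glauber dynamics on $T$ picks a uniform vertex and resamples its spin from $\mu_T$ given all other spins. The mixing time is the number of steps needed to come within total variation distance $1/(2e)$ of $\mu_T$ from every proper configuration. A \emph{move} is a change of one spin that takes a proper configuration to a proper configuration.

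All test functions will depend on finitely many spins. For such a function $g$ put
\[
\D^\alpha_y(g)=\mu^\alpha\big[\Var(g\mid\sigma_{\T\setminus\{y\}})\big],\qquad \D_y=\D^\pi_y .
\]
For a probability measure $P$ and $f\ge0$, let $\Ent_P(f)=P(f\log f)-P(f)\log P(f)$. If $\nu=fP$ is a probability measure, this is the relative entropy $\KL(\nu\,\|\,P)$. We use its chain rule and convexity, Pinsker's inequality, the bound $\KL\le\chi^2$, and
\begin{gather}
\nu(h)\le\KL(\nu\,\|\,P)+\log P(e^h),\label{eq:dual}\\
\Var_P(\sqrt f)\le P\big[(\sqrt f-1)^2\big]\le\min\{2,\KL(\nu\,\|\,P)\}.\label{eq:hell}
\end{gather}
The last inequality holds because $P[(\sqrt f-1)^2]=2-2P(\sqrt f)$ and $s\log s\ge2(s-\sqrt s)$.

\subsubsection{Reconstruction}

\begin{defn*}
The system is \emph{non-reconstructible} if, for all states $a,b$, the total variation distance between the laws of $\sigma_{L_l}$ given $\sigma_\rho=a$ and given $\sigma_\rho=b$ tends to $0$ as $l\to\infty$.
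\end{defn*}

We measure the posterior bias of the root by
\[
u_l(a)=\frac{\mu(\sigma_\rho=a\mid\sigma_{L_l})}{\pi_a}-1=\frac{\mu(\sigma_{L_l}\mid\sigma_\rho=a)}{\mu(\sigma_{L_l})}-1,
\qquad U_l=\max_a|u_l(a)|\le\frac1{\pi_{\min}}.
\]
The first formula gives $\sum_a\pi_au_l(a)=0$. The second gives $\mu[u_l(a)]=0$, and shows that non-reconstruction implies $\mu(U_l)\to0$. Since $U_l$ is bounded, in that case $\|U_l\|_p\to0$ for every finite $p$. Norms are taken under $\mu$ unless another measure is indicated.

\subsection{Connectivity condition}\label{sub:C}

The root is \emph{$r$-free} in $\sigma$ if, for each state $b\neq\sigma_\rho$, some sequence of moves in $B_r$ leaves $\rho$ untouched until its last move, which gives $\rho$ the spin $b$.

\begin{defn*}
Condition $\mathcal C$ holds if
\begin{enumerate}
\item for any three states, not necessarily distinct, some state is compatible with all three;
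\item $\mu(\rho\text{ is $r$-free})\to1$ as $r\to\infty$.
\end{enumerate}
\end{defn*}

It is convenient to restate part 2 in terms of the children of the root. Call $x\ne\rho$ \emph{$r$-stuck} if there is a state $b$ such that no sequence of moves in $B_{x,r}$, including the empty one, leaves $x$ with a spin compatible with $b$. This event depends only on the spins in $\{x^-\}\cup B_{x,r+1}$. The number
\[
q_r=\max_c\,\mu(x\text{ is $r$-stuck}\mid\sigma_{x^-}=c)
\]
does not depend on $x$ and is non-increasing in $r$.

As long as a vertex keeps its spin, moves in the subtrees of different children do not interact. Hence the root is $(r+1)$-free exactly when none of its children is $r$-stuck. So the probability that it is not $(r+1)$-free lies between $\pi_{\min}q_r$ and $dq_r$, and \emph{part 2 of $\mathcal C$ is equivalent to $q_r\to0$.}

\subsection{Outline of the proof}

Non-reconstruction is used only through the following estimate. The point is that $\theta$ does not depend on $p$.

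\begin{lem}\label{lem:moments}
Let $M$ be non-reconstructible and let $\sqrt d\,\lambda<\theta<1$. For every even $p\ge2$ we have $\|U_l\|_p=O(\theta^l)$ as $l\to\infty$.
\end{lem}

Condition $\mathcal C$ is used only through the next lemma. For $l\ge2$, let $A_l$ be the event that no vertex of $L_{l+1}$ is $l$-stuck. It is determined by the spins on levels $l,\dots,2l+1$, all of which lie in $B_{3l}\setminus B_l$.

\begin{lem}\label{lem:connect}
Assume $\mathcal C$.
\begin{enumerate}
\item[(i)] $\mu(A_l^c)$ tends to $0$ faster than any exponential in $l$.
\item[(ii)] Two proper configurations in $A_l$ that agree outside $B_l$ are joined by a sequence of moves in $B_{3l}$, at most one of which is at the root.
\end{enumerate}
\end{lem}

Together they bound the relative entropy at the root by a local Dirichlet form plus a small fraction of the relative entropy of a block. A subscript on a measure denotes a marginal.

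\begin{lem}\label{lem:local}
Under the hypotheses of Theorem~\ref{thm:general} there are constants $l\ge2$ and $C_0$ such that, with $B=B_{3l}$, every $\alpha\in\mathcal A$ and every probability measure $\nu=f\mu^\alpha$ satisfy
\[
\KL(\nu_\rho\,\|\,\alpha)\le C_0\sum_{y\in B}\D^\alpha_y(\sqrt f)+\frac1{6l}\KL(\nu_B\,\|\,\mu^\alpha_B).
\]
\end{lem}

Each vertex lies in at most $3l$ blocks, so the last term is absorbed when this inequality is summed over the tree. This also explains the role of $p$. Roughly, an $L^p$ bound of order $\theta^l$ gives a coefficient of order $1/(pl)$ in the last term, and we take $p$ large enough to make it $1/(6l)$.

Lemmas~\ref{lem:moments} and~\ref{lem:connect} are proved in Sections~\ref{sec:moments} and~\ref{sec:connect}. Section~\ref{sec:mixing} proves Lemma~\ref{lem:local} and Theorem~\ref{thm:general}, and Section~\ref{sec:coloring} treats colorings.

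\section{From non-reconstruction to moment bounds}\label{sec:moments}

We need the simplest case of the Marcinkiewicz--Zygmund inequality. If $p$ is even and $\xi_1,\dots,\xi_J$ are i.i.d.\ with mean zero, then
\begin{equation}\label{eq:MZ}
\|\xi_1+\dots+\xi_J\|_p\le p\sqrt J\,\|\xi_1\|_p .
\end{equation}
Indeed, in the expansion of the $p$-th moment a nonzero term involves at most $p/2$ distinct indices. There are at most $p^pJ^{p/2}$ such terms, and each is at most $\|\xi_1\|_p^p$ by H\"older's inequality.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Fix $m\ge1$, to be chosen below. Implied constants may depend on $m$ but not on $l$. For $y\in L_m$ let $Y_y=\sigma_{L_{y,l}}$, and let $u^y$ and $U^y$ be the copies of $u_l$ and $U_l$ computed from $Y_y$. Let $Q$ be the law under which the $Y_y$ are independent, each with its marginal law under $\mu$. Write $Y=(Y_y)_{y\in L_m}$ and
\[
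X(a)=\sum_{y\in L_m}(M^mu^y)(a),\qquad S=\sum_{y\ne z\in L_m}U^yU^z .
\]
Under $\mu$ the $Y_y$ are conditionally independent given $\sigma_{L_m}$. Therefore
\[
G(a):=\frac{\mu(Y\mid\sigma_\rho=a)}{Q(Y)}
=\sum_{\tau}\mu(\sigma_{L_m}=\tau\mid\sigma_\rho=a)\prod_{y\in L_m}\big(1+u^y(\tau_y)\big)
=1+X(a)+O(S).
\]
Here we expanded the product and used that the $u^y$ are bounded. Since $\sum_a\pi_aX(a)=0$, averaging over $a$ gives
\[
N:=\frac{\mu(Y)}{Q(Y)}=1+O(S).
\]
Set $u_{l+m}=0$ where $N=0$. Then $Nu_{l+m}(a)=G(a)-N=X(a)+O(S)$. As $N^{1/p}$ lies between $N$ and $1$, and $u_{l+m}$ is bounded, we also have
\[
N^{1/p}u_{l+m}(a)=X(a)+O(S).
\]

Now take norms in $L^p(Q)$. The left side has norm $\|u_{l+m}(a)\|_p$. By independence, $S$ has norm at most $d^{2m}\|U_l\|_p^2$. The $d^m$ summands of $X(a)$ are i.i.d.\ with mean zero. Since $M$ is reversible and $u^y$ is orthogonal to constants in $L^2(\pi)$, they satisfy $|(M^mu^y)(a)|\le\pi_{\min}^{-1/2}\lambda^mU^y$. Applying~\eqref{eq:MZ} and summing over $a$, we get
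\[
\|U_{l+m}\|_p\le kp\,\pi_{\min}^{-1/2}(\sqrt d\,\lambda)^m\,\|U_l\|_p+O\big(\|U_l\|_p^2\big).
\]
Choose $m$ so that the coefficient of $\|U_l\|_p$ is at most $\theta^m/2$. Because $\|U_l\|_p\to0$, it follows that $\|U_{l+m}\|_p\le\theta^m\|U_l\|_p$ for all large $l$.
\end{proof}

\section{Proof of Lemma~\ref{lem:connect}}\label{sec:connect}

\begin{proof}[Proof of part (i)]
Let $x\neq\rho$, and suppose that no child of $x$, except possibly $y$, is $r$-stuck. Given a state $b$, choose $s$ compatible with $b$, $\sigma_{x^-}$ and $\sigma_y$. We can make the other children compatible with $s$ and then move $x$ to $s$. So $x$ is not $(r+1)$-stuck.

Thus an $(r+1)$-stuck vertex has at least two $r$-stuck children. Given $\sigma_{x^-}$ and $\sigma_x$, the children of $x$ are $r$-stuck independently, each with probability at most $q_r$. Hence $d^2q_{r+1}\le(d^2q_r)^2$. As $q_r\to0$, there is $r_0$ with $q_r\le\exp(-2^{r-r_0})$ for all $r\ge r_0$. Finally, $\mu(A_l^c)\le d^{l+1}q_l$.
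\end{proof}

For part (ii) we first show that a boundary on which siblings agree causes no obstruction.

\begin{claim}\label{claim:siblings}
Let $j\ge1$, and let $\eta$ be a configuration on $L_{x,j}$ in which siblings have equal spins. Consider the proper configurations of the tree $B_{x,j+1}$ that extend $\eta$.
\begin{enumerate}
\item[(a)] For any states $a,b$, one of them has a spin at $x$ compatible with $a$ and $b$.
\item[(b)] Any two of them are joined by moves in $B_{x,j}$, at most one of which is at $x$.
\end{enumerate}
\end{claim}

\begin{proof}
For $j=1$, (a) is part 1 of $\mathcal C$ and (b) takes at most one move. Let $j>1$ and assume both statements for the subtrees of the children of $x$. For (a), give $x$ a spin compatible with $a$ and $b$, and extend it to each subtree by (a).

For (b), let $\omega,\omega'$ be the two configurations. In each subtree, use (a) to choose a configuration whose top spin is compatible with both $\omega_x$ and $\omega'_x$. Go from $\omega$ to these configurations by (b), change $x$ to $\omega'_x$, and go on to $\omega'$ by (b). In each of the two stages a child changes its spin at most once, so it always stays compatible with $x$.
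\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\sigma,\sigma'$ be the two configurations. For each $z\in L_{l-1}$ choose $s_z$ compatible with $\sigma_z$ and $\sigma'_z$. Let $y$ be a child of $z$. No child of $y$ is $l$-stuck, so moves strictly below $y$ make all of them compatible with $s_z$. We then move $y$ to $s_z$. Do this for every $y\in L_l$.

The same sequence of moves is valid from $\sigma$ and from $\sigma'$, and it takes place in $B_{3l}\setminus B_l$. The two resulting configurations agree outside $B_l$, and siblings in $L_l$ have equal spins. Claim~\ref{claim:siblings}(b) joins them by moves in $B_l$, at most one of which is at the root. Since moves can be reversed, $\sigma$ is joined to $\sigma'$ as required.
\end{proof}

\section{Fast mixing}\label{sec:mixing}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\delta$ be the smallest positive entry of any $\alpha\in\mathcal A$, and let $\kappa=k/\delta$. The bound $\KL\le\chi^2$ gives
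\begin{equation}\label{eq:chi}
\KL(\nu_\rho\,\|\,\alpha)\le\kappa\max_a\big(\nu_\rho(a)-\alpha(a)\big)^2 .
\end{equation}
Fix $a$ and put $\phi=\one\{\sigma_\rho=a\}-\alpha(a)$, so that we must bound $\nu(\phi)^2$. Write $A=A_l$ and $Z=\mu^\alpha(\phi\mid\sigma_{L_l})$, and split
\[
\phi=V+W,\qquad V=\one_A(\phi-Z),\qquad W=\one_AZ+\one_{A^c}\phi .
\]
By the Markov property, $Z$ is also the conditional mean of $\phi$ given all spins outside $B_l$. These spins determine $A$, so $\mu^\alpha(W)=\mu^\alpha(\phi)=0$. Moreover, $|W|\le1$ and $W$ depends only on $\sigma_B$.

\medskip
(1) \textbf{Choice of $l$.} Bayes' rule gives
\[
\big(1+\bar u\big)Z=\alpha(a)\big(u_l(a)-\bar u\big),\qquad\text{where }\bar u=\sum_b\alpha(b)u_l(b).
\]
Since $|Z|\le1$ and $|\bar u|\le U_l$, this implies $|Z|\le3U_l$. Put $t=144\kappa l$. Fix $\theta\in(\sqrt d\,\lambda,1)$ and an even $p$ with $\theta^p<e^{-144\kappa}$. By Markov's inequality,
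\[
\mu^\alpha\big(e^{tW^2}\big)\le e+e^t\mu^\alpha(tW^2>1)
\le e+\frac{e^t}{\pi_{\min}}\Big(\mu(A_l^c)+(9t)^{p/2}\|U_l\|_p^p\Big).
\]
By Lemmas~\ref{lem:moments} and~\ref{lem:connect}(i), the right side tends to $e$ as $l\to\infty$. It does not depend on $\alpha$ or $a$. Fix $l\geq2$ for which it is at most $e^2$.

\medskip
(2) \textbf{The term $W$.} Let $h=\mu^\alpha(f\mid\sigma_B)$, $H=\KL(\nu_B\,\|\,\mu^\alpha_B)$ and $\Delta=\mu^\alpha[(\sqrt h-1)^2]$. Then $\Delta\le\min\{2,H\}$ by~\eqref{eq:hell}. By~\eqref{eq:dual} and step (1), $t\,\nu(W^2)\le H+2$ and $t\,\mu^\alpha(W^2)\le2$. Since $W$ has mean zero under $\mu^\alpha$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:W}
\nu(W)^2=\Big(\mu^\alpha\big[(\sqrt h-1)(\sqrt h+1)W\big]\Big)^2
\le2\Delta\big(\nu(W^2)+\mu^\alpha(W^2)\big)
\le\frac{2\Delta(H+4)}t\le\frac{12H}t .
\end{equation}

\medskip
(3) \textbf{The term $V$.} Draw $\sigma$ from $\mu^\alpha$, and obtain $\sigma'$ by resampling $B_l$ given the other spins. The pair is exchangeable, and $\sigma\in A$ if and only if $\sigma'\in A$. Hence
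\[
\nu(V)=\E\big[\one_Af(\sigma)(\phi(\sigma)-\phi(\sigma'))\big]=\E\big[\one_A\phi(\sigma)(f(\sigma)-f(\sigma'))\big].
\]
Let $g=\sqrt f$. As $|\phi|\le1$ and $\E[(g(\sigma)+g(\sigma'))^2]\le4$, Cauchy--Schwarz gives
\[
\nu(V)^2\le4\,\E\big[\one_A(g(\sigma)-g(\sigma'))^2\big].
\]

Condition on the spins outside $B$. Only finitely many conditional laws of $\sigma_B$ can arise, so their positive atoms are at least some $\epsilon=\epsilon(M,d,l)>0$. Let
\[
\Gamma=\sum_{y\in B}\mu^\alpha\big[\Var(g\mid\sigma_{\T\setminus\{y\}})\,\big|\,\sigma_{\T\setminus B}\big].
\]
If $\omega,\omega'$ lie in the support of the conditional law and differ at one vertex, then $\epsilon^2(g(\omega)-g(\omega'))^2\le\Gamma$. On $A$, Lemma~\ref{lem:connect}(ii) joins $\sigma$ to $\sigma'$ by moves in $B$. The path stays in the support, because the root only takes the values $\sigma_\rho$ and $\sigma'_\rho$. After erasing loops it has at most $k^{|B|}$ steps. So $\one_A(g(\sigma)-g(\sigma'))^2\le k^{2|B|}\epsilon^{-2}\Gamma$, and taking expectations gives
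\begin{equation}\label{eq:V}
\nu(V)^2\le4k^{2|B|}\epsilon^{-2}\sum_{y\in B}\D^\alpha_y(g).
\end{equation}

The lemma follows from \eqref{eq:chi}, \eqref{eq:W} and \eqref{eq:V}, since $\nu(\phi)^2\le2\nu(V)^2+2\nu(W)^2$ and $24\kappa/t=1/(6l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By homogeneity we may assume $\mu_T(f)=1$. View $f$ as a function on $[k]^{\T}$ that depends only on $\sigma_T$, and let $\nu=f\mu$. For $x\in\T$ define
\[
H_x=\nu\Big[\KL\big(\nu(\sigma_x\in\cdot\mid\F_x)\,\big\|\,\alpha_x\big)\Big].
\]
If $x\notin T$, then $f$ is $\F_x$-measurable and $H_x=0$. So $\Sigma=\sum_{x\in\T}H_x$ is finite. For every finite connected set $R$ with $x\in R\subset\T_x$,
\begin{equation}\label{eq:chain}
\nu\Big[\KL\big(\nu(\sigma_R\in\cdot\mid\F_x)\,\big\|\,\mu(\sigma_R\in\cdot\mid\F_x)\big)\Big]\le\sum_{y\in R}H_y .
\end{equation}
To see this, start from $\F_x$, reveal the spins of $R$ with parents before children, and apply the chain rule. When $y$ is reached, the information revealed so far determines $\alpha_y$ and is contained in $\F_y$. Given this information, $\sigma_y$ has law $\alpha_y$ under $\mu$, while its law under $\nu$ is an average of the laws $\nu(\sigma_y\in\cdot\mid\F_y)$. By convexity, $y$ contributes at most $H_y$. In particular, $x=\rho$ and $R=T$ give $\Ent_{\mu_T}(f)\le\Sigma$.

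Given $\F_x$, the law of $\sigma_{\T_x}$ under $\nu$ has density $f/\mu(f\mid\F_x)$ with respect to $\mu^{\alpha_x}$. Apply Lemma~\ref{lem:local} to this density and average over $\nu$. Averaging over $\nu$ means multiplying by $\mu(f\mid\F_x)$ and averaging over $\mu$, so the normalization cancels in the Dirichlet terms. With~\eqref{eq:chain} we obtain
\[
H_x\le C_0\sum_{y\in B_{x,3l}}\D_y(\sqrt f)+\frac1{6l}\sum_{y\in B_{x,3l}}H_y .
\]
Each $y$ belongs to at most $3l$ of the blocks $B_{x,3l}$. Summing over $x\in\T$ gives $\Sigma\le3lC_0\sum_y\D_y(\sqrt f)+\Sigma/2$, and so
\[
\Ent_{\mu_T}(f)\le\Sigma\le6lC_0\sum_{y\in\T}\D_y(\sqrt f).
\]
The terms with $y\notin T$ vanish. For $y\in T$ we have $\D_y(\sqrt f)\le\mu_T[\Var(\sqrt f\mid\sigma_{T\setminus\{y\}})]$, since further conditioning reduces the mean conditional variance. This proves~\eqref{eq:LSI} with $C=6lC_0$.

The passage to the mixing time is standard. Write $\Ent=\Ent_{\mu_T}$ and $E_xf=\mu_T(f\mid\sigma_{T\setminus\{x\}})$. One step of the dynamics maps the density $f$ to $\frac1n\sum_xE_xf$. Applying~\eqref{eq:hell} conditionally shows that the term of $x$ in~\eqref{eq:LSI} is at most $\Ent(f)-\Ent(E_xf)$. By convexity,
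\[
\Ent\Big(\frac1n\sum_{x\in T}E_xf\Big)\le\frac1n\sum_{x\in T}\Ent(E_xf)\le\Big(1-\frac1{Cn}\Big)\Ent(f).
\]
Every proper configuration has probability at least $\delta^n$, so the initial relative entropy is $O(n)$. By Pinsker's inequality, $O(n\log n)$ steps suffice.
\end{proof}

\section{Results for $k$-colorings}\label{sec:coloring}

It remains to check the hypotheses of Theorem~\ref{thm:general} for colorings. Non-reconstruction is supplied by the following result.

\begin{thm*}[Sly~\cite{Sly}]
If $\beta<1-\log2$, $k$ is sufficiently large in terms of $\beta$, and $d\le k(\log k+\log\log k+\beta)$, then the $k$-coloring model on the $d$-ary tree is non-reconstructible.
\end{thm*}

The connectivity condition holds in a wider range, with no asymptotics.

\begin{lem}\label{lem:colorC}
Let $k\ge4$ and $K=k-2$. If $d<K(\log K+\log\log K+1)$, then the $k$-coloring model satisfies $\mathcal C$.
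\end{lem}

\begin{proof}
Part 1 of $\mathcal C$ holds because $k\ge4$. We show that $q_r\to0$. For colorings, $x$ is $r$-stuck exactly when moves in $B_{x,r}$ cannot change its color. By symmetry, this has probability $q_r$ given any admissible colors of $x^-$ and $x$.

Fix these two colors. For each of the $K$ other colors $c$, let $F_c$ be the event that $x$ has an $r$-stuck child of color $c$. If $F_c$ fails, we can recolor all children of color $c$ and then move $x$ to $c$. So if $x$ is $(r+1)$-stuck, all the events $F_c$ occur.

The children are independent, and each is $r$-stuck with color $c$ with probability $q_r/(K+1)$. As usual for balls in bins~\cite{DR}, the $F_c$ are negatively correlated. Indeed, conditioning on the failure of $F_c$ amounts to resampling each $r$-stuck child of color $c$, with its subtree, until it is no longer of that kind, and this can only help the other events. Hence $\Pr(F\cap F_c)\le\Pr(F)\Pr(F_c)$ for every intersection $F$ of the other events. Using $1-q/(K+1)\ge e^{-q/K}$ for $q\in[0,1]$, we get
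\[
q_{r+1}\le\bigg(1-\Big(1-\frac{q_r}{K+1}\Big)^d\bigg)^K\le\big(1-e^{-dq_r/K}\big)^K .
\]

Suppose that $q_r$ decreases to a limit $q>0$, and put $s=dq/K$. Then $q\le(1-e^{-s})^K$, so
\[
\frac dK\ge\psi(s):=s\,(1-e^{-s})^{-K}.
\]
On $(0,\log K]$ the function $\psi$ is decreasing, because $(\log\psi)'=1/s-K/(e^s-1)$ and $e^s-1<se^s\le Ks$ there. For $s\ge\log K$,
\[
\psi(s)\ge s+Kse^{-s}\ge s+e^{\log K+\log\log K-s}\ge\log K+\log\log K+1 .
\]
So the last bound holds for every $s>0$, which contradicts the assumption on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
We have $K(\log K+\log\log K+1)=k(\log k+\log\log k+1)-O(\log k)$. As $\beta<1$, Lemma~\ref{lem:colorC} gives $\mathcal C$ for large $k$. Also $\lambda=1/(k-1)$, so $d\lambda^2<1$ for large $k$. Non-reconstruction holds by Sly's theorem, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{rem*}
Apart from non-reconstruction, this proof needs only $\beta<1$. By~\cite{SZfreeze}, there is $\beta^*<1$ such that for large $k$ the model is reconstructible whenever $d\ge k(\log k+\log\log k+\beta^*)$. So for large $k$ the bound $O(n\log n)$ holds throughout the non-reconstruction regime, as in the journal version of~\cite{SZ}.
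\end{rem*}

\end{document}
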